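\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\pp{\mathrm{P}}
\newcommand\np{\mathrm{NP}}
\newcommand\sz{\mathrm{SIZE}}
\newcommand\up{\mathrm{UP}}
\newcommand\Tr{\mathrm{True}}
\newcommand\ind{\mathrm{IND}}
\newcommand\dw{\mathrm{dWPHP}}
\newcommand\tA{\widetilde A}
\newcommand\tB{\widetilde B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cir}{cir}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\pin}{pin}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\wit}{wit}

\begin{document}

\title[Circuit upper bounds just above PV]
{Circuit upper bounds just above Cook's theory PV:\\ an algebrization barrier}
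\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraj\'{\i}\v{c}ek and Oliveira showed that PV, even with all true universal sentences added, does not prove $\pp\subseteq\sz(n^k)$. They asked whether this extends to $S^1_2$ or to APC$_1$. We show that both extensions are false relative to algebraic oracles. Relative to one oracle, $S^1_2$ with the true universal sentences proves that P has linear size circuits. Relative to another, APC$_1$ with these sentences proves the same for NP. For size $n^{1+\varepsilon}$, $\Sigma^b_1$-induction of any prescribed unbounded length is enough. The unrelativized questions remain open.
\end{abstract}

\maketitle

\section{Introduction}

When a circuit lower bound is out of reach, one may try to show that it is consistent with a theory in which much of complexity theory can be developed. The usual choices are Cook's theory PV \cite{Coo75,KPT} and its two best known extensions. Buss's $S^1_2$ \cite{Bus} adds induction of polynomial length for NP predicates. Je\v{r}\'abek's APC$_1$ \cite{Jer04,Jer07} adds the dual weak pigeonhole principle, which supports probabilistic arguments.

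After conditional results of Cook and Kraj\'{\i}\v{c}ek \cite{CK}, Kraj\'{\i}\v{c}ek and Oliveira \cite{KO} proved unconditionally that PV is consistent with $\pp\not\subseteq\sz(n^k)$ for every $k$. Their proof builds on the uniform lower bound of Santhanam and Williams \cite{SW}. It allows arbitrary true universal sentences as extra axioms, and it relativizes. They asked for the same theorem for $S^1_2$ and for APC$_1$, and suggested that the latter might be the easier case.

Neither question has been answered, although much has been proved around them (see \cite{BM} and the survey \cite{Oli}). Results for these two theories require a larger complexity class. Thus $S^1_2$ is consistent with $\np\not\subseteq\sz(n^k)$ \cite{BKO} and with $\mathrm{EXP}\not\subseteq\pp/\mathrm{poly}$ \cite{AM}, while the results for APC$_1$ use randomized classes with an NP oracle \cite{BKO,CKKO}. For P itself, Je\v{z}il and Tsintsilidas \cite{JT} added $\Sigma^b_1$-replacement to PV. Carmosino, Kabanets, Kolokolova and Oliveira \cite{CKKO} recast the subject in terms of learning. A PV-proof of an upper bound yields an algorithm that finds the circuits with a constant number of equivalence queries, and an $S^1_2$-proof yields one with polynomially many. For size $n^k$ and languages in P, the method of \cite{KO} handles a constant number of queries.

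We prove that there is an obstruction at this point. Fix an efficiently computable unbounded function $r$, growing as slowly as one likes. We construct an oracle relative to which every language in P has circuits of size $n^{1+o(1)}$ that can be learned with $r(n)$ equivalence queries. Their existence follows from a true universal sentence by $r(n)$ steps of $\Sigma^b_1$-induction. With the induction available in $S^1_2$ we get linear size. A second construction makes linear size circuits for NP provable from true universal sentences and the dual weak pigeonhole principle. Both oracles come with low degree extensions, so the obstruction covers algebrizing proofs \cite{AW} as well as relativizing ones \cite{BGS}. In particular, such proofs can neither lower NP to P in the theorem of \cite{BKO} on $S^1_2$, nor add the pigeonhole principle to its theory.

Oracles giving NP linear size circuits go back to Wilson \cite{Wil}, and algebraic ones to Aaronson and Wigderson \cite{AW}. They store the answers behind a key that no relevant computation finds. We use the same device, but a weak theory must now be able to prove that the key exists. For $S^1_2$ this forces the oracle to hand out keys to polynomial time algorithms, which are the very algorithms whose answers are being stored. We resolve this circularity by a finite injury argument (cf.~\cite{Soa}).

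We do not settle the two questions without oracles. Our theorems concern arguments that tolerate true universal axioms, as those of \cite{KO,BKO} do, and they do not exclude arguments that depend on the particular axioms of $S^1_2$ or APC$_1$. For APC$_1$ we also give an obstruction that involves no oracle: extending the theorem of \cite{KO}, with true universal axioms allowed, would separate EXP from catalytic logarithmic space.

\section{Formalization and statement of the theorems}\label{s:statement}

An \emph{algebraic oracle} $\tA$ consists of a Boolean oracle $A\colon\{0,1\}^*\to\{0,1\}$ and, for every $\ell\ge1$ and every finite field $F$, a polynomial over $F$ in $\ell$ variables. This polynomial has degree at most $2$ in each variable and agrees with $A$ on $\{0,1\}^\ell$. A \emph{point} of \emph{dimension} $\ell$ is an element of some $F^\ell$, with $F$ specified. We regard binary strings as points over $\mathbb F_2$.

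Algorithms may query $\tA$ at any point. Each query is written afresh, so the dimensions of the queries made in $T$ steps add up to at most $T$. Circuits have oracle gates for $A$ only, and the size $|C|$ counts wires. These two conventions on circuits make our upper bounds stronger.

For an oracle $O$, the language of PV$(O)$ has a symbol for every polynomial time algorithm with access to $O$. Let $\Tr(O)$ be the set of true universal sentences in this language. It contains the axioms of PV$(O)$. We write $\Tr$ when there is no oracle. A $\Sigma^b_1$-formula is an open formula preceded by bounded existential quantifiers. Following \cite{KO}, $\up_{k,c}(\varphi)$ is the sentence
\[
\forall 1^{(n)}(n\ge1)\ \exists C\,(|C|\le cn^k)\ \forall x\,(|x|=n),\quad \varphi(x)\leftrightarrow C(x)=1 .
\]
For a function symbol $h$ we write $\up_{k,c}(h)$ when $\varphi(x)$ is $h(x)\ne0$.

A \emph{length bound} is a nondecreasing unbounded function $r$ with $1\le r(n)\le n$, computable in time polynomial in $n$. The scheme $\ind_r$ consists of the universal closures of
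\[
\bigl[\varphi(0)\wedge\forall i<r(n)\,(\varphi(i)\to\varphi(i+1))\bigr]\to\varphi(r(n)),
\]
where $n\ge1$ is a length and $\varphi$ is a $\Sigma^b_1$-formula with parameters. For $r(n)=n$ this is the induction scheme of $S^1_2$, and we denote it by $S^1_2$. The scheme $\dw$ says, for each function symbol $f$,
\[
\forall a\ \forall 1^{(n)}\ \exists v\in\{0,1\}^{n+1}\ \forall u\in\{0,1\}^n,\quad f(a,u)\neq v .
\]
Its instances are theorems of APC$_1$.

The proof in \cite{KO} uses only simulation, diagonalization and Herbrand-type theorems. Hence it shows that for every $O$ and $k$ there is an $h$ such that $\Tr(O)$ proves $\up_{k,c}(h)$ for no $c$. Our main theorem says that this fails once any unbounded amount of induction is fixed in advance.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item[(a)] There is an algebraic oracle $\tA$ such that for every unary function symbol $h$ there is a constant $c$ with
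\[
\Tr(\tA)+S^1_2\ \vdash\ \up_{1,c}(h).
\]
\item[(b)] For every length bound $r$ there is an algebraic oracle $\tA$ such that for every unary function symbol $h$ and every rational $k>1$ there is a constant $c$ with
\[
\Tr(\tA)+\ind_r\ \vdash\ \up_{k,c}(h).
\]
\end{enumerate}
\end{thm}

The proof also gives the corresponding statement about LEARN-uniformity \cite{CKKO}. In an equivalence query a learner proposes a circuit, and either is told that it is correct or receives an arbitrary input on which it errs.

\begin{cor}\label{c:learn}
Relative to the oracle of Theorem~\ref{t:main}(b), every language in $\pp$ has circuits of size $n^{1+o(1)}$ that a deterministic polynomial time learner finds with at most $r(n)$ equivalence queries. Relative to the oracle of Theorem~\ref{t:main}(a), the same holds with size $O(n)$ and $(\log n)^{O(\log\log n)}$ queries.
\end{cor}

For comparison, it is shown in \cite{CKKO} that $o(\log n/\log\log n)$ queries do not suffice to learn circuits of size $n(\log n)^c$ for all of P.

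For the pigeonhole principle we can treat all of NP.

\begin{thm}\label{t:apc}
There is an algebraic oracle $\tB$ such that for every $\Sigma^b_1$-formula $\varphi(x)$ there is a constant $c$ with
\[
\Tr(\tB)+\dw\ \vdash\ \up_{1,c}(\varphi).
\]
\end{thm}

Here is the idea behind Theorem~\ref{t:main}. By \cite{SW}, correct keys cannot always be computable from $1^{(n)}$. We therefore give each input $x$ its own \emph{ticket}, consisting of a key and a small number called its rank. The key on the ticket of $y$ has to work only for inputs whose rank is at most that of $y$. A short induction finds an input of maximal rank, and its key works everywhere.

Tickets for time $n^c$ are stored at addresses too long to be queried in time $n^c$. However, computations with a larger exponent can read them, even on shorter inputs, and the answers of those computations must be stored too. Storing them changes the oracle and may spoil the tickets that were read. When this happens we issue a new key of higher rank to most inputs. Inputs whose tickets have already been read keep their old tickets, and we protect the computations needed for those tickets to stay valid. The remaining work is to keep the number of ranks small.

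\section{Ranked circuits and pinned strings}

Fix an oracle $O$. We say that $h$ has \emph{ranked circuits of size $s$ with $r$ ranks} if there are functions $\rk$ and $\cir$, polynomial time relative to $O$, such that for all $n\ge1$ and all $x,y\in\{0,1\}^n$,
\begin{equation}\label{e:ranked}
\begin{gathered}
\rk(x)<r(n),\qquad |\cir(x)|\le s(n),\\
\rk(x)\le\rk(y)\ \to\ \bigl(h(x)\ne0\leftrightarrow\cir(y)(x)=1\bigr).
\end{gathered}
\end{equation}

\begin{lem}\label{l:logic}
If $h$ has ranked circuits of size $s$ with $r$ ranks, then a polynomial time learner finds a circuit of size at most $s(n)$ for $h$ with at most $r(n)$ equivalence queries. If $r$ is a length bound and $s(n)\le cn^k$, then $\Tr(O)+\ind_r$ proves $\up_{k,c}(h)$.
\end{lem}

\begin{proof}
The learner starts with $y=1^{(n)}$, proposes $\cir(y)$, and replaces $y$ by each counterexample it receives. By (\ref{e:ranked}) every replacement increases $\rk(y)$.

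For the second claim, (\ref{e:ranked}) with $cn^k$ in place of $s(n)$ is an axiom of $\Tr(O)$. Argue in the theory, and let $\varphi(i)$ be $\exists y\,(|y|=n\wedge\rk(y)\ge i)$. Then $\varphi(0)$ holds and $\varphi(r(n))$ fails. By $\ind_r$ there is an $i$ with $\varphi(i)\wedge\neg\varphi(i+1)$. A witness $y$ to $\varphi(i)$ has maximal rank, so $\cir(y)$ is correct on all inputs of length $n$.
\end{proof}

The next lemma is an incremental form of the adversary polynomials of \cite[Section~4]{AW}. It lets us protect the value of $\tA$ at a point by giving up control of at most one Boolean value.

\begin{lem}\label{l:pin}
To each finite sequence $\sigma$ of points one can assign a set $\pin(\sigma)$ of strings, independent of the oracle, with the following properties.
\begin{enumerate}
\item[(a)] The empty sequence pins nothing. Appending a point $y$ of dimension $\ell$ either leaves $\pin(\sigma)$ unchanged or adds one string of length $\ell$. If $y$ is a string, the only string that can be added is $y$.
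\item[(b)] Let $\tA$ be an algebraic oracle, and change $A$ on finitely many strings outside $\pin(\sigma)$. The result extends to an algebraic oracle that agrees with $\tA$ at all points of $\sigma$, and in all dimensions in which nothing was changed.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in\{0,1\}^\ell$ let $\delta_w$ be the multilinear polynomial that is $1$ at $w$ and $0$ on the rest of $\{0,1\}^\ell$. For each $F$ and $\ell$ consider the matrix with entries $\delta_w(y)$, whose rows are indexed by the points $y\in F^\ell$ of $\sigma$ and whose columns are indexed by $w$. As points are appended, we maintain a set $P_{F,\ell}$ of columns forming a basis of the column space. A new row keeps these columns independent and raises the rank by at most one. If it does raise the rank, we add the first column that restores a basis. Let $\pin(\sigma)$ be the union of the sets $P_{F,\ell}$. Over $\mathbb F_2$ the row of $y$ is the indicator vector of column $y$, so (a) follows.

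Let $w\notin\pin(\sigma)$ have length $\ell$, and fix $F$. There are $\lambda_p\in F$ with $\delta_w(y)=\sum_{p\in P_{F,\ell}}\lambda_p\delta_p(y)$ for all points $y\in F^\ell$ of $\sigma$. The polynomial
\[
q_w=\delta_w\cdot\Bigl(\delta_w-\sum_{p\in P_{F,\ell}}\lambda_p\delta_p\Bigr)
\]
vanishes at these points, agrees with $\delta_w$ on $\{0,1\}^\ell$, and has degree at most $2$ in each variable. Adding $\pm q_w$ for each changed $w$, over every $F$, proves (b).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Logarithms are to base $2$. Let $M$ be an infinite set of powers of two, all at least $2^{16}$. Let $\gamma\colon M\to\mathbb N$ be nondecreasing and unbounded, with $1\le\gamma(m)\le\log\log m$. We choose $M$ and $\gamma$ at the end of the proof. Put
\[
w(m)=\bigl|M\cap[m^{1/\gamma(m)},m]\bigr|,\qquad R(m)=(w(m)+1)^{\gamma(m)} .
\]
Then $R(m)\le(\log m)^{\log\log m}\le m$.

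A \emph{requirement} is a pair $e=(m,c)$ with $m\in M$ and $1\le c\le\gamma(m)$. Its \emph{inputs} are the strings of length $m$. Put
\[
T_e=m^c+c,\qquad a_e=4m+2c,\qquad b_e=2T_e+1 .
\]
The largest powers of two not exceeding $T_e$ and $a_e$ are $m^c$ and $4m$. Hence the numbers $T_e$ are pairwise distinct, and so are all the numbers $a_e,b_e$.

Fix a universal oracle machine which, on input $1^j0z10^i$, simulates the $j$th oracle machine on $z$ with polynomial overhead. For an input $x$ of $e$, let $U_e(x)$ be $1$ if this machine accepts $x$ within $T_e$ steps, and $0$ otherwise. The \emph{queries of $U_e(x)$} are the points queried in these steps.

Requirement $e$ controls the oracle in dimensions $a_e$ and $b_e$. A \emph{key} for $e$ is a string $K$ of length $a_e-m$, and its \emph{table} is the function $x\mapsto A(Kx)$. The strings of length $b_e$ beginning with an input $x$ form the \emph{$e$-row} of $x$. The values of $A$ on the first $a_e$ strings of this row form the \emph{ticket} of $x$. We read the ticket as an $m$-bit number $\rk_e(x)$ followed by a key $\key_e(x)$. Say that $e$ is \emph{sound on} a set $X$ of inputs if
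\[
\rk_e(x)\le\rk_e(y)\ \Longrightarrow\ A(\key_e(y)\,x)=U_e(x)\qquad\text{for all }x,y\in X .
\]

\begin{prop}\label{p:tickets}
There is an algebraic oracle for which every requirement $e=(m,c)$ is sound on $\{0,1\}^m$ and has all its ranks below $R(m)$.
\end{prop}

We first define the ranks, then give the construction, and then verify it.

\subsection*{Ranks}
Order the requirements lexicographically, first by $m$ and then by $c$, and denote this order by $\prec$. Call a set $S$ of requirements \emph{closed} if together with $(m,c)$ it contains every requirement $(m',c')$ with $m'\le m$ and $c'\le c$. For distinct finite sets of requirements write $X<Y$ if the $\prec$-least element of their symmetric difference lies in $Y$. This is a linear order that extends proper inclusion. Put
\[
W_e=\{d: d\prec e\text{ and }T_d>T_e\}.
\]
A \emph{trace} on $W_e$ is a set $S\cap W_e$ with $S$ closed. For closed $S$, let $\rho_e(S)$ be the number of traces on $W_e$ that are smaller than $S\cap W_e$.

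\begin{lem}\label{l:count}
For $e=(m,c)$ and every closed $S$ we have $\rho_e(S)<R(m)$.
\end{lem}

\begin{proof}
Let $d=(m',c')\in W_e$. Then $m'\le m$ and $c'\le\gamma(m)$. From $T_d>T_e$ we get $(m')^{c'}\ge m^c\ge m$, so $m'\in[m^{1/\gamma(m)},m]$. For a fixed $c'$, a closed set contains an initial segment of the at most $w(m)$ requirements $(m',c')$ with $m'$ in this interval. A trace is therefore determined by $\gamma(m)$ numbers between $0$ and $w(m)$.
\end{proof}

\subsection*{The construction}
For a sequence $\sigma$ of points, let $X_f(\sigma)$ be the set of inputs of $f$ whose $f$-row meets $\pin(\sigma)$. We maintain an algebraic oracle $\tA$, a finite closed set $S$, and a sequence $\sigma_d$ for each $d\in S$. If $d\prec d'$ are in $S$, then $\sigma_d$ is an initial segment of $\sigma_{d'}$. At the start all polynomials are zero and $S$ is empty.

In each step, the requirement $e=(m,c)\notin S$ with the least $T_e$ \emph{acts} as follows.
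\begin{enumerate}
\item Delete from $S$ all $d\succ e$. Let $\tau=\sigma_d$ for the $\prec$-last remaining $d$, or let $\tau$ be empty if none remains.
\item Extend $\tau$ to a sequence $\sigma$. Begin with a list of the queries of $U_e(x)$ for all $x\in\{0,1\}^m$. While the list is nonempty, remove a point from it and append that point to the sequence. If this pins a new string, and that string lies in the $f$-row of some input $x$ for some requirement $f$, add the queries of $U_f(x)$ to the list.
\item Let $X=X_e(\tau)$. Choose a key $K$ that differs from $\key_e(y)$ for all $y\in X$, and such that no string $Kx$ is in $\pin(\sigma)$. Write the current values of $U_e$ into the table of $K$. Give every input $x\notin X$ the ticket $(\rho_e(S),K)$. Make these changes by Lemma~\ref{l:pin}(b), preserving the values at all points of $\sigma$.
\item Add $e$ to $S$ and set $\sigma_e=\sigma$.
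\end{enumerate}

\begin{lem}\label{l:step}
Every step can be carried out, and $S$ stays closed. Moreover, in the notation above,
\begin{equation}\label{e:far}
X_f(\sigma)=X_f(\tau)\qquad\text{whenever }T_f\ge T_e .
\end{equation}
\end{lem}

\begin{proof}
In (2) the dimensions on the list initially add up to at most $2^mT_e$. A removed point causes additions only if its dimension is some $b_f$, and then the added points have total dimension at most $T_f<b_f$. So at most $2^mT_e$ points are appended, each of dimension at most $T_e$. If $T_f\ge T_e$ then $b_f>T_e$, and (\ref{e:far}) follows from Lemma~\ref{l:pin}(a).

The sequence $\sigma$ consists of one such piece for $e$ and one for each remaining member of $S$. Thus
\begin{equation}\label{e:size}
|\pin(\sigma)|\le|\sigma|\le(\log m)^2\cdot2^m\cdot2m^{\log m}\le2^{2m}.
\end{equation}
At most $2^{2m}+2^m$ of the more than $2^{3m}$ keys are excluded, so $K$ exists. By (\ref{e:far}) with $f=e$, the rows rewritten in (3) contain no pinned string. Hence Lemma~\ref{l:pin}(b) applies.

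Deleting all $d\succ e$ leaves $S$ closed. A requirement $d\ne e$ that is coordinatewise below $e$ has $T_d<T_e$ and $d\prec e$. It was therefore in $S$ and has not been deleted.
\end{proof}

For $d\in S$ put $S_d=\{d'\in S:d'\preceq d\}$, which is a closed set.

\begin{lem}\label{l:frozen}
Consider a step after which $d$ belongs to $S$. This step does not change the computation of $U_d(x)$ for any input $x$ of $d$, nor that of $U_f(x)$ for any $f$ and $x\in X_f(\sigma_d)$. Unless $d$ is the acting requirement, it does not change $S_d$ or $\sigma_d$.
\end{lem}

\begin{proof}
While $d$ stays in $S$, only requirements $e\succ d$ act. They leave $S_d$ and $\sigma_d$ alone, and their sequences extend $\sigma_d$. So the values of the oracle on $\sigma_d$ are preserved from part (2) of the last action of $d$ onwards. The queries of each $U_d(x)$ were put into $\sigma_d$ in that action.

If $x\in X_f(\sigma_d)$, then a string in the $f$-row of $x$ became pinned during the last action of some $d'\in S_d$. At that time the queries of $U_f(x)$ were put into $\sigma_{d'}$, and $d'$ has stayed in $S$ since.
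\end{proof}

The next lemma is the main point. Its second part says that the tickets which a requirement is not allowed to rewrite remain valid, and have lower rank than any ticket it issues later.

\begin{lem}\label{l:inv}
The following hold after every step.
\begin{enumerate}
\item[(I)] Every $f\in S$ is sound on all its inputs, and all its ranks are at most $\rho_f(S)$.
\item[(II)] If $d\in S$ and $f\succ d$ is any requirement, then $f$ is sound on $X_f(\sigma_d)$, and $\rk_f(x)<\rho_f(S_d)$ for all $x\in X_f(\sigma_d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are vacuous at the start. Suppose they hold before $e$ acts, and write $S^-$ and $S^+$ for the set $S$ before and after the step. The step changes the tickets and tables of $e$ only.

\emph{Statement (II) for $d\prec e$.} By Lemma~\ref{l:frozen}, the set $S_d$, the set $X_f(\sigma_d)$ and the values of $U_f$ on the latter are unchanged. If $f\neq e$ there is nothing more to check. If $f=e$, then $X_e(\sigma_d)\subseteq X$. The tickets of inputs in $X$ are unchanged, and so are the tables of their keys, because these keys differ from $K$.

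\emph{Statement (II) for $d=e$.} Here $S_e=S^+$. Let $f\succ e$, and suppose first that $T_f>T_e$. By (\ref{e:far}), $X_f(\sigma_e)=X_f(\tau)$. If this set is nonempty, then $\tau=\sigma_{d'}$ for some $d'\prec e$ in $S^+$. The claim follows from the previous case and $\rho_f(S_{d'})\le\rho_f(S^+)$.

Now suppose that $T_f<T_e$. By the choice of $e$ we have $f\in S^-$. By (I), before the step $f$ was sound on all its inputs and had ranks at most $\rho_f(S^-)$. Its tickets and tables are unchanged, and by Lemma~\ref{l:frozen} so are the values of $U_f$ on $X_f(\sigma_e)$. Hence $f$ is still sound on that set. Furthermore $e\in W_f$, the sets $S^-$ and $S^+$ agree below $e$, and $e\in S^+\setminus S^-$. So $S^-\cap W_f<S^+\cap W_f$, which gives $\rho_f(S^-)<\rho_f(S^+)$.

\emph{Statement (I) for $f\prec e$.} The tickets and tables of $f$, the values of $U_f$, and $S\cap W_f$ are all unchanged.

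\emph{Statement (I) for $f=e$.} If $X\ne\emptyset$, apply (II) to the last member of $S^+$ before $e$. It shows that $e$ is sound on $X$ and that the ranks on $X$ are below $\rho_e(S^+)$. All other inputs have rank $\rho_e(S^+)$ and key $K$. By Lemma~\ref{l:frozen} the table of $K$ equals $U_e$ after the step. Now let $\rk_e(x)\le\rk_e(y)$. If $y\notin X$, the key of $y$ is $K$, which is correct on $x$. If $y\in X$, then also $x\in X$, and soundness on $X$ applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tickets}]
By induction along $\prec$, each requirement acts finitely often: once its finitely many predecessors have stopped acting, it is never deleted, so it acts at most once more.

Each requirement $e$ eventually belongs to $S$ permanently. Otherwise it is eventually outside $S$ permanently. From then on only the finitely many $f$ with $T_f\le T_e$ act, and one of them acts infinitely often.

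The polynomials of a given dimension are changed by at most one requirement, so they stabilize. Let $\tA$ be the limit. The soundness and the ranks of $e$ depend on finitely many dimensions. The proposition therefore follows from Lemma~\ref{l:inv}(I) and Lemma~\ref{l:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:learn}]
Take $\tA$ from Proposition~\ref{p:tickets}, for $M$ and $\gamma$ as chosen below. Let the $j$th machine decide $h(z)\ne0$ in polynomial time. For $|z|=n$ let $m$ be the least element of $M$ with $m\ge n+j+2$, and let $\hat z=1^j0z10\cdots0$ have length $m$. For both choices of $M$, the string $1^{(m)}$ is computable from $1^{(n)}$ in polynomial time. There is a constant $c$ such that the universal machine halts on $\hat z$ within $m^c$ steps. For large $n$ the pair $e=(m,c)$ is a requirement.

For such $n$ put $\rk(z)=\rk_e(\hat z)$, and let $\cir(z)$ be the circuit
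\[
v\ \mapsto\ A(\key_e(\hat z)\,\hat v).
\]
It consists of one oracle gate of fan-in $a_e\le6m$, whose inputs are constants and the bits of $v$. Both functions are polynomial time, since a ticket is read by $a_e$ queries of length $b_e$. For the finitely many remaining $n$ use rank $0$ and a fixed correct circuit. Thus $h$ has ranked circuits of size $O(m)$, with $R(m)$ ranks for large $n$ and one rank otherwise. By Lemma~\ref{l:logic} it remains to bound $m$ and $R(m)$ for large $n$.

For (a), let $M$ contain all powers of two from $2^{16}$ on, and let $\gamma(m)=\lfloor\log\log m\rfloor$. Then $m=O(n)$ and $R(m)\le(\log m)^{\log\log m}\le n$ for large $n$.

For (b), define $\gamma(m)$ for each power of two $m\ge2^{16}$ as the largest integer $t$ with $1\le t\le\log\log m$ and $(t^2+1)^t\le r(\log m)$, or as $1$ if there is none. This function is nondecreasing and unbounded. Let $M=\{m_0,m_1,\dots\}$, where
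\[
m_0=2^{16},\qquad \log m_{i+1}=\bigl\lceil(1+1/\gamma(m_i))\log m_i\bigr\rceil .
\]
Since $m_{i+1}\le2m_i^{1+1/\gamma(m_i)}$, we have $m=n^{1+o(1)}$. Put $t=\gamma(m)$. The logarithms of consecutive elements of $M$ up to $m$ have ratio at least $1+1/t$. Hence
\[
1+\frac{w(m)-1}{t}\le\Bigl(1+\frac1t\Bigr)^{w(m)-1}\le t,
\]
so $w(m)\le t^2$. For large $n$ this gives $R(m)\le(t^2+1)^t\le r(\log m)\le r(n)$.
\end{proof}

\section{Proof of Theorem \ref{t:apc}}

This construction needs no injury. As in \cite{Wil,AW}, we force nondeterministic computations to accept whenever possible. In addition we arrange that any evidence against a key yields a short description of that key.

Take the requirements, the order $\prec$ and the times $T_e$ used for Theorem~\ref{t:main}(a). For $e=(m,c)$ redefine $a_e=16m+2c$ and $b_e=2T_e^3+1$. These lengths are again pairwise distinct. For $x\in\{0,1\}^m$ and $y\in\{0,1\}^{T_e}$, let $V_e(x,y)$ say that the universal machine accepts $x$ within $T_e$ steps when $y$ is supplied on a second tape. Keys now have length $8m$. The oracle $B$ stores the following data for $e$, each item on the first strings of the indicated block.
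\begin{itemize}
\item The strings of length $a_e$ beginning with $0Kx$ hold a bit $\bit(K,x)$, followed by a string $\wit(K,x)$ of length $T_e$.
\item For $u\in\{0,1\}^{4m}$, the strings of length $a_e$ beginning with $1u$ hold a key $\dec(u)$.
\item The strings of length $b_e$ beginning with $Kxy$ form the \emph{row} of $(K,x,y)$. They hold a string $\enc(K,x,y)$ of length $4m$.
\end{itemize}
The \emph{instance} $\Phi_e(K,x,y)$ states that either $\dec(\enc(K,x,y))=K$, or
\begin{equation}\label{e:good}
\bigl(V_e(x,y)\to\bit(K,x)=1\bigr)\ \wedge\ \bigl(\bit(K,x)=1\to V_e(x,\wit(K,x))\bigr).
\end{equation}
We shall make all instances true. The \emph{queries} of an instance are the points read in evaluating all its parts. They are the $4m$ strings holding $\enc(K,x,y)$, and further points of total dimension at most
\[
(8m+1+T_e)\,a_e+2T_e\le T_e^3 .
\]

A \emph{condition} is a pair $(\tB,\sigma)$ of an algebraic oracle and a finite sequence of points, such that every instance whose row meets $\pin(\sigma)$ is true for $\tB$ and has all its queries in $\sigma$.

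\begin{lem}\label{l:close}
Let $(\tB,\sigma)$ be a condition, and let $\tB'$ agree with $\tB$ on $\sigma$. Suppose that all instances of all requirements $f$ with $T_f<T$ are true for $\tB'$. Let $Q$ be a set of points of total dimension at most $T$. Then one can append at most $T$ points to $\sigma$ and obtain a sequence $\sigma'$ containing $Q$ such that $(\tB',\sigma')$ is a condition.
\end{lem}

\begin{proof}
The pair $(\tB',\sigma)$ is a condition. Put $Q$ on a list, and move points from the list to the sequence one at a time. Suppose a point pins a new string in the row of an instance of $f=(m',c')$. Then we append at once the $4m'$ strings holding its value of $\enc$, and put its other queries under $\tB'$ on the list. By Lemma~\ref{l:pin}(a), those $4m'$ strings pin nothing outside the row.

In this case the removed point has dimension $b_f$, so the total dimension on the list drops by at least $b_f-T_f^3\ge1+4m'$. In every other case it drops by at least $1$. Hence at most $T$ points are appended. Every instance encountered has $T_f<b_f\le T$, so it is true for $\tB'$.
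\end{proof}

We start with the zero oracle and the empty sequence. Dimensions not of the form $a_e$ or $b_e$ are declared \emph{finished} from the start. An \emph{extension} of a condition $(\tB,\sigma)$ is a condition $(\tB',\sigma')$ such that $\sigma'$ extends $\sigma$, and $\tB'$ agrees with $\tB$ on $\sigma$ and in all finished dimensions.

We treat the requirements in the order $\prec$. At stage $e=(m,c)$ consider each $x\in\{0,1\}^m$ in turn. Suppose there are a string $y$ and an extension with at most $T_e$ new points, such that $V_e(x,y)$ holds and all its queries lie in the extended sequence. Then pass to this extension and set $y_x=y$. Otherwise leave $y_x$ undefined.

When all $x$ have been considered, the current sequence $\sigma$ has at most $2^{2m}$ points, as in (\ref{e:size}). Call a key $K$ \emph{spoiled} if a pinned string of length $a_e$ begins with $0K$. For the at most $2^{2m}$ spoiled keys choose distinct strings $u_K\in\{0,1\}^{4m}$ whose blocks contain no pinned string. Using Lemma~\ref{l:pin}(b), make the following changes.
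\begin{itemize}
\item If $K$ is spoiled, set $\dec(u_K)=K$, and set $\enc(K,x,y)=u_K$ for all $x,y$ such that the row of $(K,x,y)$ contains no pinned string.
\item If $K$ is not spoiled, set $\bit(K,x)=1$ and $\wit(K,x)=y_x$ when $y_x$ is defined, and set $\bit(K,x)=0$ otherwise.
\end{itemize}
The values on $\sigma$ are preserved, so we still have a condition. Declare $a_e$ and $b_e$ finished.

Let $\tB$ now denote the oracle made of the finished polynomials. It agrees with each condition of the construction on the sequence of that condition, and in the dimensions finished at that time.

We show by induction on $T_e$ that every instance $\Phi_e(K,x,y)$ is true for $\tB$. If its row contained a pinned string at the end of stage $e$, it was true then and its queries have been preserved. If not, and $K$ is spoiled, then $\dec(\enc(K,x,y))=K$. Suppose finally that $K$ is not spoiled. The second conjunct of (\ref{e:good}) holds because the accepting computations for the strings $y_x$ have been preserved. For the first conjunct, assume that $V_e(x,y)$ holds for $\tB$. Apply Lemma~\ref{l:close} to the condition that was current when $x$ was considered, taking the final oracle as $\tB'$, the queries of $V_e(x,y)$ as $Q$, and $T=T_e$. The induction hypothesis allows this. We obtain an extension of the kind sought at that time. So $y_x$ is defined and $\bit(K,x)=1$.

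Let $\varphi(z)$ be a $\Sigma^b_1$-formula. Pad $z$ to $\hat z$ of length $m=O(n)$ as in Section~\ref{s:proof}, using the index of a verifier for $\varphi$. For a suitable constant $c$ and large $n$, the formula $\varphi(z)$ is equivalent to $\exists y\,V_{(m,c)}(\hat z,y)$. Witnesses translate in polynomial time in both directions, so $\Tr(\tB)$ proves this equivalence. For this fixed $c$, the truth of all instances $\Phi_{(m,c)}$ is also an axiom of $\Tr(\tB)$.

Now argue in $\Tr(\tB)+\dw$. Apply $\dw$ to the first $4m+1$ output bits of $\dec$, and pad the resulting string with zeros. This gives a key $K$ outside the range of $\dec$. Then (\ref{e:good}) holds for all $x$ and $y$, so $\varphi(z)\leftrightarrow\bit(K,\hat z)=1$. The right side is computed by one oracle gate of fan-in $O(n)$. The finitely many small lengths are handled by fixed circuits. This proves Theorem~\ref{t:apc}. \qed

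\section{Consequences without oracles}

The problem Lossy Code \cite{Kor} asks, given circuits $E\colon\{0,1\}^\ell\to\{0,1\}^{\ell-1}$ and $D\colon\{0,1\}^{\ell-1}\to\{0,1\}^\ell$, for a string $y$ with $D(E(y))\neq y$. Let LOSSY be the class of languages decidable in polynomial time with queries to this problem, whichever solutions are returned. It lies between catalytic logarithmic space CL and ZPP \cite{CLMP}. As far as we know even $\mathrm{CL}\ne\mathrm{EXP}$ is open, and it fails relative to an oracle \cite{CGMPS}.

\begin{prop}\label{p:lossy}
Suppose that for every $k$ there is an $h$ such that $\Tr+\dw$ proves $\up_{k,c}(h)$ for no $c$. Then $\mathrm{LOSSY}\neq\mathrm{EXP}$, and hence $\mathrm{CL}\ne\mathrm{EXP}$.
\end{prop}

\begin{proof}
Assume $\mathrm{LOSSY}=\mathrm{EXP}$. Let $L$ be the set of strings $x$ that the universal machine accepts within $2^{|x|}$ steps. Fix an algorithm for $L$ that queries Lossy Code and runs in time $t=m^{O(1)}$ on inputs of length $m$. Put $s=m+2t+1$. Given a sequence $Y$ of $s$ strings of length $t$, run the algorithm, and answer each query by the first prefix of length $\ell$ of a member of $Y$ that solves it. This procedure is computed by a circuit $C_Y$ of size $O(m^k)$, for a fixed $k$.

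The circuit can err on $x$ only if at some query no prefix is a solution. In that case $E$ saves one bit on every member of $Y$. So $Y$ is determined by $x$, the number of that query, the earlier answers, and $s$ strings of length $t-1$. This description fits into $m+2t+s(t-1)=st-1$ bits. Hence there are polynomial time functions $\enc$ and $\dec$, where $\enc$ outputs $st-1$ bits, such that $\Tr$ contains the following sentence for each $h$: for large $|z|$, if $\dec(\enc(Y,\hat z))\ne Y$, then $C_Y(\hat z)$ decides whether $h(z)\neq0$. Here $\hat z=1^j0z1$, and $j$ is the index of a machine for this predicate. By $\dw$ some $Y$ is outside the range of $\dec$. So $\Tr+\dw$ proves $\up_{k,c}(h)$ for some $c$.
\end{proof}

The two questions of \cite{KO} are also linked to each other. The following observation combines diagonalization with the standard amplification of the pigeonhole principle (see \cite{Jer04}). It holds relative to every oracle.

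\begin{prop}\label{p:dw}
For every function symbol $f$ and integer $k\ge1$ there is an $h$ such that, for every $c$, the theory $S^1_2+\up_{k,c}(h)$ proves $\dw$ for $f$.
\end{prop}

\begin{proof}
We may assume that $|f(a,u)|=|u|+1$. A string $u$ generates a stream of bits: output the first bit of $f(a,u)$, and continue with the remaining $|u|$ bits in place of $u$. Let $h$ read its input $x$, of length $N$, as a padded pair $(a,u)$. It generates $N^{k+2}$ bits from $u$, reads them as the padded code of a circuit $C$, and outputs $1-C(x)$.

Argue in the theory, and suppose that $f(a,\cdot)$ maps $\{0,1\}^n$ onto $\{0,1\}^{n+1}$. Choose $N$ so that all pairs $(a,u)$ with $|u|=n$ fit into $N$ bits, and circuits of size $cN^k$ fit into $N^{k+2}$ bits. Let $C$ be a correct circuit for $h$ of this size. By $\Sigma^b_1$-induction on $i\le N^{k+2}$, the last $i$ bits of the code of $C$ begin the stream of some $u\in\{0,1\}^n$. So some $u$ generates the whole code. Then $C$ errs on the input coding $(a,u)$, a contradiction.
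\end{proof}

Kraj\'{\i}\v{c}ek \cite{Kra} showed that if P has circuits of a fixed polynomial size, then $\Tr$ does not prove $\dw$. Relative to the oracle of Theorem~\ref{t:main}(a) this hypothesis holds, while $\Tr(\tA)+S^1_2$ proves $\dw$ by Proposition~\ref{p:dw}. So that theorem has no algebrizing extension to $S^1_2$ either.

\begin{rem}
It is also asked in \cite{KO} whether the single sentence $\exists c\,\up_{k,c}(h)$ is unprovable for some $h$. If $c$ ranges over all numbers, then $\Tr$ proves this sentence exactly when it is true. Over $\Tr$ the question is therefore equivalent to the lower bound itself.

To see this, suppose $\up_{k,c_0}(h)$ is true, and take a model of $\Tr$. Exhaustive search finds a correct circuit of size $c_0n^k$ in time $2^{p(n)}$ for some polynomial $p$. Its correctness, given a string of length at least $2^{p(n)}$ as padding, is a true universal sentence. If the model has such a string for each length $n$, it satisfies $\up_{k,c_0}(h)$. Otherwise some number $c=2^{p(n)}$ exceeds all lengths in the model. For this $c$ the size bound is vacuous, and $\Tr$ proves that $h$ has some circuit at every length. A different treatment of the constant is given in \cite{BM}.
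\end{rem}

\end{document}
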